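\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{d_{\mathrm{KL}}(\mP\|\mQ)}
\newcommand{\Bern}{\mathrm{Bern}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\title{Universal Lower Bounds for Submatrix Detection by Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

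\begin{abstract}
Submatrix detection asks whether an $n\times n$ array of independent draws from $\mQ$ hides a $k\times k$ principal minor drawn from $\mP$. Brennan, Bresler and Huleihel showed that the planted clique conjecture gives tight computational lower bounds for a wide class of pairs $(\mP,\mQ)$.

We give a short proof of their theorem. Each cell of a null matrix gets a coin whose bias is proportional to its likelihood ratio, so that a cell conditioned on heads looks planted. The reduction places the vertices of the input graph on diagonal cells that came up heads. It then redraws the off-diagonal cells until their coins agree with the edges. There is no graph cloning, and the analysis of the diagonal is one ratio of binomial coefficients.

We keep the original conditions on $(k,\mP,\mQ)$ and the original conclusion. Our hardness assumption is the one the original proof uses. It is stronger than the printed one in two respects, and we show that the printed version would bear on an open problem about planted clique itself.
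\end{abstract}

\section{Introduction}

In submatrix detection we observe an $n\times n$ matrix and must choose between two explanations. Either every entry is noise, drawn from $\mQ$, or the entries in some unknown $k$ rows and the matching $k$ columns come from a second distribution $\mP$. Gaussian pairs give biclustering and Bernoulli pairs give planted dense subgraph. Reductions from planted clique were found for the first by Ma and Wu \cite{MW15}, for the second by Hajek, Wu and Xu \cite{HWX15}, and for further regimes in \cite{BBH18}. Brennan, Bresler and Huleihel \cite{BBH19} then proved a single theorem for all pairs whose likelihood ratio has a light upper tail.

Their reduction has three stages, each with its own analysis. It clones the graph to fill the two triangles of a matrix. It manufactures a diagonal and hides it in a larger matrix. Finally, it expands each bit with a multivariate rejection kernel. Later work carries the first two stages over to $k$-partite problems \cite{BB19,BB20} and extends rejection sampling to other source models \cite{LBP24}. We know of no shorter proof of the theorem.

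\begin{question}
Can one operation do the work of all three stages?
\end{question}

We show that conditioning on a coin can. The proof is in Sections~\ref{sec:coin}--\ref{sec:stat} and uses no result of \cite{BBH19}.

\subsection{Techniques for the Average-Case Reduction}

\begin{itemize}
\item \textbf{Conditioning on a Coin:} Draw a group of entries from $\mQ$ and toss a coin that shows heads with probability $q$ times their likelihood ratio. The coin is $\Bern(q)$, and given heads the entries follow $\mP$, up to a small truncation error. So the coin behaves like an edge of a planted clique instance. We give a block and its transpose one coin, which makes cloning unnecessary.
\item \textbf{Choosing the Diagonal First:} A graph has no bits for the diagonal. We therefore draw the diagonal from the null law, toss its coins, and only then decide where the graph goes, namely among the heads. The diagonal has exactly the right law under the null hypothesis. Under the alternative, the clique automatically lands on cells that look planted.
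\end{itemize}

The first observation replaces Lemmas 5.1, 5.2 and 6.2 of \cite{BBH19}. The second replaces their Lemmas 6.3 and 6.4, which use negative association, $\chi^2$ bounds for shifted binomials and a coupling of four counts. Those lemmas also serve variants with dense subgraph inputs or entry-dependent distributions. The main theorem does not need these variants, and we do not treat them.

Several ingredients are borrowed. Expanding vertices into blocks and writing the null law as a mixture with a truncated planted law go back to \cite{MW15,HWX15}. Sampling the components by rejection is due to \cite{BBH18,BBH19}. Indeed, on clique inputs the kernel of \cite{BBH19} is the sampler of Section~\ref{sec:coin}, apart from its handling of the tail. Making room for the diagonal by enlarging the matrix by a constant factor is also an idea of \cite{BBH19}. Lemma~\ref{lem:swap} is a case of the familiar comparison between planted and uniform models, as in \cite{AC08}. Our contribution is to view the kernel as the conditioning of one experiment, and to run that same experiment forwards on the diagonal.

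We also cover two cases that the original reduction leaves aside. It rounds $n$ and $k$ to powers of two, while ours reaches any prescribed values. And when $k=n^{1-o(1)}$, its input graph has only $n^{o(1)}$ vertices, so its running time is not polynomial in the input. Section~\ref{sec:stat} handles that range.

\subsection{Outline of the Paper}

Sections~\ref{sec:defs}--\ref{sec:tv} give the model, the theorem and standard facts. Section~\ref{sec:coin} introduces the coin, and Section~\ref{sec:red} gives the reduction. Section~\ref{sec:comp} chooses its parameters and proves the theorem, using a second moment bound from Section~\ref{sec:stat} for very large $k$. Section~\ref{sec:open} lists open questions.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\TV$ and $d_{\mathrm{KL}}$ for total variation distance and KL divergence. Logarithms are natural. All quantities except the densities $p,q,s$ may depend on $n$, and limits are taken as $n\to\infty$, possibly along a subsequence.

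\section{Submatrix Problems and Conditions on the Distributions}
\label{sec:defs}

\begin{definition}[Submatrix Detection]
In $\textsc{ssd}(n,k,\mP,\mQ)$ we observe an $n\times n$ matrix $Y$ and test
$$H_0:Y\sim\mQ^{\otimes n\times n}\quad\text{against}\quad H_1:Y\sim\mM(n,k,\mP,\mQ).$$
To sample the second law, pick a uniform $k$-set $U\subseteq[n]$. Then draw the entries independently, from $\mP$ on $U\times U$ and from $\mQ$ elsewhere.
\end{definition}

\begin{definition}[Computable Pair]
The pair $(\mP,\mQ)$ is computable if the two laws are mutually absolutely continuous, both KL divergences are finite, and there are $\mathrm{poly}(n)$ time oracles that sample $\mQ$ and evaluate $L=d\mP/d\mQ$.
\end{definition}

We use the computational model of \cite{BBH19}. An algorithm is a sequence of randomized procedures, one for each input size. It may depend on numerical parameters, call the oracles, compute exactly and toss biased coins. Its \emph{error} is the sum of its Type I and Type II error probabilities.

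Let $L_t(x)=L(x_1)\cdots L(x_t)$ be the likelihood ratio of $t$ entries, and put
$$\psi(\lambda)=\log\bE_\mP[L^\lambda],\qquad E_\mP(x)=\sup_{\lambda\in\mathbb R}\{\lambda x-\psi(\lambda)\}\in[0,\infty].$$
Jensen's inequality gives $\psi(\lambda)\ge\lambda\,\KL$. Hence $\psi\ge0$ on $[0,\infty)$, and for $x\ge\KL$ the supremum may be restricted to $\lambda\ge0$.

\section{Summary of Results}
\label{sec:summary}

The planted clique problem $\textsc{pc}(N,K,q)$ is to distinguish the Erd\H{o}s--R\'enyi graph $\mG(N,q)$ from $\mG(N,K,q)$, in which a uniform set of $K$ vertices is made into a clique.

\begin{conjecture}[\textsc{pc} Conjecture at Density $q$]\label{conj}
If $K=o(\sqrt N)$, then every randomized polynomial time algorithm for $\textsc{pc}(N,K,q)$ has error at least $1-o(1)$.
\end{conjecture}

\begin{theorem}[Computational Lower Bounds]\label{thm:main}
Fix $p\in(0,1)$ and let $(\mP,\mQ)$ be a computable pair. Suppose that one of the following holds:
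\begin{itemize}
\item[(i)] $k=\Omega(\sqrt n)$, and some $m>0$ satisfies $\KL\le m=o(n^2/k^4)$ and $E_\mP(m)=\omega(m\log n)$;
\item[(ii)] $k=o(\sqrt n)$, $\KL<\log p^{-1}$ and $E_\mP(\log p^{-1})\ge2\log n+\omega(1)$.
\end{itemize}
Assume the \textsc{pc} conjecture at density $q$, where $q=p$ in case (i) and $q=p^2$ in case (ii). Then every randomized polynomial time algorithm for $\textsc{ssd}(n,k,\mP,\mQ)$ has error at least $1-o(1)$.
\end{theorem}

\subsection{The Hardness Assumption}

Conditions (i) and (ii) are those of \cite[Theorem 3.1]{BBH19}. The further requirement there that $k^4\KL/n^2\to0$ follows from (i). Our hardness assumption is the one their proof uses. It differs from the one they print in two places.

\begin{itemize}
\item \textbf{Clique size.} Their Conjecture 3.1 covers only $K\le N^{1/2-\epsilon}$. The proofs of their Theorems 7.1 and 7.2 apply it to arbitrary $K=o(\sqrt N)$, which is also the form stated in \cite{BB20}.
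\item \textbf{Density in case (ii).} They print density $p$. However, cloning raises a density $q$ to $\sqrt q$, so their Theorem 6.1 needs $L\le q^{-1/2}$ with high probability. The proof of their Theorem 7.1 checks $L\le q^{-1}$ instead. With this corrected, (ii) calls for $q=p^2$. The difference vanishes if the conjecture is assumed at every constant density.
\end{itemize}

We do not prove the whole theorem from the printed assumption. From that assumption, our proof gives case (i) when $mk^4/n^2\le n^{-\epsilon}$. It gives case (ii) when $k\le n^{1/2-\epsilon}$, with $\frac12\log p^{-1}$ in place of $\log p^{-1}$. The next proposition, which is not used later, explains the obstacle.

\begin{proposition}\label{prop:converse}
Let $p^2<s<1$ and $k=o(\sqrt n)$. There is a computable pair satisfying (ii) for which any polynomial time algorithm for $\textsc{pc}(n,k,s)$ yields one for $\textsc{ssd}(n,k,\mP,\mQ)$ with the same error up to $o(1)$.
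\end{proposition}

\begin{proof}
Take $\mQ=\Bern(\sqrt s)$ and $\mP=\Bern(1-n^{-3})$. For large $n$ we have $L\le s^{-1/2}<p^{-1}$, so $\KL<\log p^{-1}$ and $E_\mP(\log p^{-1})=\infty$. Join $i$ and $j$ when $Y_{ij}=Y_{ji}=1$. This graph has law $\mG(n,s)$ under $H_0$, and is within $k^2n^{-3}$ of $\mG(n,k,s)$ under $H_1$.
\end{proof}

So case (ii) itself implies that planted clique is hard for all $k=o(\sqrt n)$ at every density above $p^2$. In particular, the printed version would derive hardness at density $1/3$ from hardness at density $1/2$. Lowering the density in this way is posed as an open problem in \cite[Section 1.2]{HWX15}.

\section{Average-Case Reductions in Total Variation}
\label{sec:tv}

We use the following standard facts without further comment. Total variation distance satisfies the triangle inequality and does not increase under a Markov kernel. It is subadditive over independent coordinates. If two laws are within $\epsilon$ given each value of a common random variable, then they are within $\epsilon$. Pinsker's inequality gives $\TV(\mP^{\otimes t},\mQ^{\otimes t})\le\sqrt{t\,\KL/2}$.

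Suppose a randomized map sends each hypothesis of one problem to within $o(1)$ of the corresponding hypothesis of another. Composing it with a test for the second problem gives a test for the first, with the same error up to $o(1)$.

\section{Conditioning on a Coin}
\label{sec:coin}

Fix $q\in(0,1)$. The \emph{coin} of a tuple $x$ of $t$ entries shows heads with probability $\min\{1,qL_t(x)\}$. Draw $x\sim\mQ^{\otimes t}$ and toss its coin. Let $a_t$ be the probability of heads, and let $\mH_t$ and $\mT_t$ be the laws of $x$ given heads and given tails. By definition,
\begin{equation}\label{eq:mix}
a_t\mH_t+(1-a_t)\mT_t=\mQ^{\otimes t}.
\end{equation}

\begin{lemma}[Heads Look Planted]\label{lem:coin}
If $\mP^{\otimes t}[L_t>1/q]\le\delta<1$, then $q(1-\delta)\le a_t\le q$ and
$$\TV(\mH_t,\mP^{\otimes t})\le\delta,\qquad\TV\big(q\mH_t+(1-q)\mT_t,\ \mQ^{\otimes t}\big)\le\delta.$$
\end{lemma}

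\begin{proof}
The measure $\nu=(a_t/q)\mH_t$ has density $\min\{1/q,L_t\}$ with respect to $\mQ^{\otimes t}$. It lies below $\mP^{\otimes t}$ and agrees with it on $\{L_t\le1/q\}$, so its mass $a_t/q$ is in $[1-\delta,1]$. Since $\nu$ lies below both $\mH_t$ and $\mP^{\otimes t}$, their distance is at most $\delta$. The last bound follows from \eqref{eq:mix} and $|q-a_t|\le\delta$.
\end{proof}

To sample $\mH_t$ or $\mT_t$, redraw $x$ and its coin until the desired side appears. When $\delta\le1/2$, each attempt succeeds with probability at least $\min\{q/2,1-q\}$. Giving up after $n$ attempts therefore costs $e^{-\Omega(n)}$ in total variation.

\section{Average-Case Reduction to Submatrix Detection}
\label{sec:red}

Given a block size $\ell\in[k]$, write
$$k=K\ell+r\ \text{ with }0\le r<\ell,\qquad M=\lfloor(n-r)/\ell\rfloor,\qquad N=\lfloor qM/2\rfloor.$$
Fix disjoint subsets $R,B_1,\dots,B_M$ of $[n]$ with $|R|=r$ and $|B_i|=\ell$. Define the \emph{vertex cells} and \emph{edge cells}
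$$V_i=(B_i\times B_i)\cup(R\times B_i)\cup(B_i\times R),\qquad E_{ij}=(B_i\times B_j)\cup(B_j\times B_i)\quad(i\ne j).$$
They have sizes $v=\ell^2+2r\ell$ and $2\ell^2$. For a $K$-set $S\subseteq[M]$, the set $\bar S=R\cup\bigcup_{i\in S}B_i$ has exactly $k$ elements. Its square $\bar S\times\bar S$ is the disjoint union of $R\times R$, the cells $V_i$ with $i\in S$, and the cells $E_{ij}$ with $\{i,j\}\subseteq S$. The set $R$ only absorbs the remainder of $k$, and is empty when $\ell$ divides $k$.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
\textbf{Algorithm} \textsc{Match-Coins}

\smallskip
\textit{Input}: A graph $G$ on $[N]$.
\begin{enumerate}
\item Draw $Y\sim\mQ^{\otimes n\times n}$ and toss the coin of each vertex cell. Let $D\subseteq[M]$ be the set of heads.
\item Choose a uniform injection $\phi:[N]\to D$. If $|D|<N$, go to Step 4 instead.
\item For each pair $\{x,y\}\subseteq[N]$, redraw the cell $E_{\phi(x)\phi(y)}$ from $\mH_{2\ell^2}$ if $xy$ is an edge of $G$, and from $\mT_{2\ell^2}$ if it is not.
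\item Apply one uniform permutation to both the rows and the columns, and output $Y$.
\end{enumerate}
}}
\end{center}

\begin{theorem}[Reduction to Submatrix Detection]\label{thm:red}
Let $(\mP,\mQ)$ be computable, and suppose that
$$K=o(\sqrt M),\qquad r^2\,\KL\to0,\qquad\delta:=\max_{t\in\{v,\,2\ell^2\}}\mP^{\otimes t}[L_t>1/q]=o(n^{-2}).$$
Then \textsc{Match-Coins} can be run in $\mathrm{poly}(n)$ time so that it sends $\mG(N,q)$ and $\mG(N,K,q)$ to within $o(1)$ of $\mQ^{\otimes n\times n}$ and $\mM(n,k,\mP,\mQ)$, respectively.
\end{theorem}

Since $K\ge1$, the first condition forces $M\to\infty$, and $K\le N$ for large $n$.

\subsection{Exchanging the Diagonal and the Clique}

The reduction picks the heads first and then puts the clique among them. The next lemma lets us reverse this order. An \emph{$a$-random} subset contains each element independently with probability $a$.

\begin{lemma}[Exchanging the Order]\label{lem:swap}
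Let $a\to q$ and $1\le K=o(\sqrt M)$. The following two laws of a pair $(D,S)$ of subsets of $[M]$ satisfy $\TV(\mu,\mu')\to0$.
\begin{itemize}
\item[$\mu$:] $D$ is $a$-random. Then $S$ is a uniform $K$-subset of $D$ if $|D|\ge N$, and is empty otherwise.
\item[$\mu'$:] $S$ is a uniform $K$-set. Then $D$ is the union of $S$ and an $a$-random subset of $[M]\setminus S$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $\mu$, Chebyshev's inequality gives $|D|=aM+O_P(\sqrt M)$. So $|D|\ge N$ with probability $1-o(1)$, and on this event
$$\frac{\mu'(D,S)}{\mu(D,S)}=\frac{\binom{|D|}{K}}{a^K\binom MK}=\prod_{j=0}^{K-1}\frac{|D|-j}{a(M-j)}.$$
Each factor is $1+O_P(M^{-1/2})$, uniformly in $j$, and there are $o(\sqrt M)$ factors. Hence the ratio tends to $1$ in probability, and $\TV(\mu,\mu')=\bE_\mu(1-\mu'/\mu)_+\to0$ by bounded convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

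Limiting each redraw to $n$ attempts gives polynomial running time and costs $n^2e^{-\Omega(n)}$. So we may analyze exact redraws.

\paragraph{Edge cells.} Condition on the clique, if there is one, and on Steps 1 and 2. The edge indicators of $G$ are independent, equal to $1$ inside the clique and $\Bern(q)$ elsewhere. The redrawn cells are therefore independent, with law $\mH_{2\ell^2}$ inside the clique and $q\mH_{2\ell^2}+(1-q)\mT_{2\ell^2}$ elsewhere. By Lemma~\ref{lem:coin}, at a total cost of $n^2\delta=o(1)$, we may assume that their entries are independent draws from $\mP$ inside the clique and from $\mQ$ elsewhere.

Under $H_0$, Step 3 now only replaces some edge cells by fresh null samples. The choice of these cells does not depend on any edge cell, so the output has law $\mQ^{\otimes n\times n}$.

\paragraph{Vertex cells.} Under $H_1$, let $S$ be the image of the clique under $\phi$, with $S=\emptyset$ if $|D|<N$. Then $(D,S)$ has the law $\mu$ with $a=a_v$, and $a_v\to q$ by Lemma~\ref{lem:coin}. Given $(D,S)$, the matrix before Step 4 consists of independent pieces:
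\begin{itemize}
\item $V_i$ has law $\mH_v$ for $i\in D$, and $\mT_v$ for $i\notin D$;
\item $E_{ij}$ has law $\mP^{\otimes2\ell^2}$ for $\{i,j\}\subseteq S$;
\item every other entry has law $\mQ$.
\end{itemize}
This describes a Markov kernel applied to $(D,S)$. By Lemma~\ref{lem:swap}, at a cost of $o(1)$, we may feed it $\mu'$ instead of $\mu$.

Now condition on $S$ alone. The pieces are still independent. For $i\notin S$, the cell $V_i$ has law $a_v\mH_v+(1-a_v)\mT_v$, which is exactly $\mQ^{\otimes v}$ by \eqref{eq:mix}. For $i\in S$, it has law $\mH_v$, which is within $\delta$ of $\mP^{\otimes v}$. The square $R\times R$ has law $\mQ^{\otimes r^2}$, which is within $o(1)$ of $\mP^{\otimes r^2}$ by Pinsker's inequality. So, up to $K\delta+o(1)=o(1)$, the entries are independent, with law $\mP$ on $\bar S\times\bar S$ and $\mQ$ elsewhere. Step 4 sends $\bar S$ to a uniform $k$-set, which gives $\mM(n,k,\mP,\mQ)$. \qed

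\section{Computational Barriers in Submatrix Detection}
\label{sec:comp}

We now prove Theorem~\ref{thm:main} by choosing $\ell$. For $\lambda\ge0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\mP^{\otimes t}[L_t>1/q]\le q^\lambda e^{t\psi(\lambda)}.
\end{equation}

\paragraph{Case (ii).} Take $\ell=1$, so that $r=0$, $K=k$ and $M=n$. The cells have sizes $1$ and $2$. Since $q=p^2$ and $\psi\ge0$ on $[0,\infty)$,
$$\delta\le\inf_{\lambda\ge0}p^{2\lambda}e^{2\psi(\lambda)}=e^{-2E_\mP(\log p^{-1})}=o(n^{-2}).$$
So Theorem~\ref{thm:red} applies, with $N=\Theta(n)$.

\paragraph{Case (i).} Let $C=6/\log p^{-1}$. For large $n$ there is a $\lambda\ge0$ with $\lambda m-\psi(\lambda)\ge Cm\log n$. As $\psi(\lambda)\ge0$, this gives
\begin{equation}\label{eq:lambda}
\lambda\ge C\log n\qquad\text{and}\qquad\psi(\lambda)\le\lambda m.
\end{equation}
Put $\eta=mk^4/n^2$, which tends to $0$.

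Consider first those $n$ with $k\le n^{2/3}$. Take
$$w=\min\{n^{1/6},\eta^{-1/4}\}\to\infty,\qquad\ell=\lceil wk^2/n\rceil.$$
Since $k^2/n=\Omega(1)$, we have $\ell\sim wk^2/n$. It follows that $\ell\le k$ for large $n$, that $M\sim n/\ell=\Omega(\sqrt n)$, and that
$$K^2/M=O(1/w)\to0,\qquad r^2\,\KL\le\ell^2m\sim w^2\eta\le\sqrt\eta\to0.$$
Every cell has size $t\le3\ell^2$, so eventually $tm\le\frac12\log p^{-1}$. Then \eqref{eq:markov} and \eqref{eq:lambda} give $\delta\le p^{\lambda/2}\le n^{-3}$. So Theorem~\ref{thm:red} applies, with $N=\Omega(\sqrt n)$.

Now consider those $n$ with $k>n^{2/3}$. Here $mk\le\eta\to0$. Since $\lambda\ge1$ for large $n$, Jensen's inequality gives $\bE_\mQ[L^2]=\bE_\mP[L]\le e^{\psi(\lambda)/\lambda}\le e^m$. By Lemma~\ref{lem:stat} below, every test, efficient or not, has error at least $1-o(1)$ along these $n$.

\paragraph{Conclusion.} Suppose that a polynomial time algorithm for $\textsc{ssd}(n,k,\mP,\mQ)$ has error at most $1-\gamma$ for infinitely many $n$, where $\gamma>0$ is fixed. By the last paragraph, Theorem~\ref{thm:red} applies to all but finitely many of these $n$. Keep a subsequence on which $N$ is strictly increasing.

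Composing the algorithm with \textsc{Match-Coins} gives a test for $\textsc{pc}(N,K,q)$ with $K=o(\sqrt N)$ and error at most $1-\gamma+o(1)$. Its running time is $\mathrm{poly}(n)$, which is $\mathrm{poly}(N)$ because $N=\Omega(\sqrt n)$. At all other graph sizes, take $K=1$ and any test. This contradicts Conjecture~\ref{conj}. \qed

\medskip
If $\eta\le n^{-\epsilon}$ in case (i), or $k\le n^{1/2-\epsilon}$ in case (ii), these choices give $K\le N^{1/2-\Omega(1)}$. This justifies the statements in Section~\ref{sec:summary} about the printed assumption. The proof also has some slack. It uses only $E_\mP(m)>Cm\log n$ in case (i), and only $E_\mP(\log p^{-1})\ge\log n+\omega(1)$ in case (ii).

\section{Statistical Limit for Large Submatrices}
\label{sec:stat}

The remaining lemma is a routine second moment bound. Sharper bounds of this kind appear in \cite{HWX15,BBH19}. We use Hoeffding's inequality for sampling without replacement \cite[Theorem 4 and (4.16)]{Hoe63} in the following form. If $J$ is the size of the intersection of two independent uniform $k$-subsets of $[n]$, and $h=\bE J=k^2/n$, then $\bE e^{\theta J}\le e^{\theta h+\theta^2k/8}$ for all real $\theta$.

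\begin{lemma}\label{lem:stat}
If $\bE_\mQ[L^2]\le e^m$, $mk\to0$ and $mk^4/n^2\to0$, then $\TV(\mM(n,k,\mP,\mQ),\mQ^{\otimes n\times n})\to0$.
\end{lemma}

\begin{proof}
The likelihood ratio of the two laws is $\Lambda=\bE_U\prod_{i,j\in U}L(Y_{ij})$. Expanding the square gives $\bE_{H_0}\Lambda^2=\bE\big[(\bE_\mQ L^2)^{J^2}\big]\le\bE e^{mJ^2}$. With $Z$ an independent standard normal variable,
$$\bE e^{mJ^2}=\bE e^{\sqrt{2m}\,ZJ}\le\bE e^{\sqrt{2m}\,hZ+mkZ^2/4}=\frac1{\sqrt{1-mk/2}}\exp\left(\frac{mh^2}{1-mk/2}\right)\to1.$$
By Cauchy--Schwarz, the distance is at most $\frac12(\bE_{H_0}\Lambda^2-1)^{1/2}$.
\end{proof}

\section{Further Questions}
\label{sec:open}

\begin{itemize}
\item \textbf{Changing the Density:} Does hardness of planted clique at density $p$ imply hardness at density $p^2$? A positive answer would let case (ii) be stated at density $p$. Proposition~\ref{prop:converse} shows that an implication of this kind is also necessary.
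\item \textbf{Heavier Tails:} The reduction needs $L_t\le1/q$ on a planted cell with high probability. This fails when the likelihood ratio is often polynomially large, as in the log-density regime of planted dense subgraph. Is there a reduction from planted clique at constant density that is tight there?
\end{itemize}

\end{document}
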